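# Local quantization and particle content of interacting fractional field theories via the extension problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar field governed by the fractional Laplacian is the boundary value of a field in one more dimension. The quantization based on this fact has been carried out for the free field, apparently at the cost of local commutativity in the bulk. We carry it out non-perturbatively for any local potential whose Euclidean continuum limit exists and is regular, and find a bulk field that is both canonical and locally commutative. We then prove that the mass spectrum of the vacuum sector is absolutely continuous on $(0,\infty)$. This sector therefore contains no stable massive particle or bound state, at any coupling. The results apply to non-Gaussian fractional $\phi^4$ theories in $2+1$ dimensions for all $3/2<\alpha<2$.

**Keywords:** fractional Laplacian, extension problem, local commutativity, mass spectrum, unparticles.

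## 1. Introduction

Fractional powers of the Laplacian describe long-range ferromagnets, scale-invariant hidden sectors [1], and brane fields that leak into a non-compact dimension [2]. For $0<\alpha<2$ the basic Euclidean action is
$$S=\int d^dx\,\Big[\tfrac12\,\phi\,(-\Delta)^{\alpha/2}\phi+V(\phi)\Big],\tag{1.1}$$
where $(-\Delta)^{\alpha/2}$ multiplies Fourier modes by $|p|^\alpha$. Caffarelli and Silvestre [3] showed that this nonlocal operator is the Dirichlet-to-Neumann map of the local problem
$$\nabla\cdot(y^{1-\alpha}\nabla\Phi)=0\quad(y>0),\qquad \Phi(x,0)=\phi(x).\tag{1.2}$$
The action (1.1) thus describes a free bulk field with an interaction on the brane $y=0$.

Frassino and Panella [4] quantized (1.2) canonically for $V=0$. They recovered the fractional propagator as $y\to0$ and identified its particle content as a continuum of masses. They also concluded that local commutativity has to be abandoned in the bulk. For $V=0$, however, the bulk field is a rescaled free field in anti-de Sitter space, which is known to be local [5, 6].

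Less is known for $V\neq0$. Brane interactions have been treated perturbatively [7, 8], and bulk locality has been taken as an axiom of the conformal bootstrap [9]. Unitarity of fractional theories has been established order by order [10]. A recent generalization of the extension theorem names local potentials as a limitation of the method [11]. The Euclidean fractional $\phi^4_3$ measure was constructed in [12, 13], but these works treat neither a bulk field nor the mass spectrum. Linearized and resummed calculations show that a given massive state acquires a width when it mixes with a continuum [14, 15]. They do not exclude states whose decay amplitudes vanish.

In this work we obtain two non-perturbative results, which to our knowledge are new.

- **Result I.** The interacting extension problem has a canonical and locally commutative quantization. The bulk commutator equals the free one until a light ray has had time to reflect from the brane.
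- **Result II.** In every such theory the energy-momentum spectrum is absolutely continuous inside the forward cone. This determines the massive particle content of the whole vacuum sector, with no assumption on the coupling or on decay amplitudes.

The paper is arranged as follows. Sec. 2 defines the interacting theories and their Euclidean extension. Sec. 3 derives Result I and constructs the asymptotic fields. Sec. 4 derives Result II. Sec. 5 verifies our hypotheses for the quartic interaction, and Sec. 6 discusses applications and limitations.

## 2. Properties of the interacting nonlocal action

### 2.1 Eigenfunctions

Put $\nu=\alpha/2$ and $w(y)=y^{1-\alpha}/N$, with $N=2^{1-\alpha}\Gamma(1-\nu)/\Gamma(\nu)$. On decaying solutions of (1.2), the bulk action $\frac12\int w\,(\nabla\Phi)^2$ equals the kinetic term of (1.1). The Dirichlet eigenfunctions are
$$e_m(y)=\sqrt{Nm}\;y^\nu J_\nu(my),\qquad \int_0^\infty dm\;e_m(y)e_m(y')=\frac{\delta(y-y')}{w(y)}.\tag{2.1}$$
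With $\kappa(m)^2=\frac2\pi\sin(\pi\nu)\,m^{1+\alpha}$, standard integrals [16] give
$$|p|^\alpha=\int_0^\infty dm\;\kappa^2\Big(\frac1{m^2}-\frac1{p^2+m^2}\Big),\tag{2.2}$$
$$\hat C_D(p;y,y')=\int_0^\infty dm\,\frac{e_m(y)e_m(y')}{p^2+m^2}=N(yy')^\nu I_\nu(|p|y_<)K_\nu(|p|y_>),\tag{2.3}$$
$$\hat{\mathsf P}_y(p)=\int_0^\infty dm\,\frac{e_m(y)\kappa(m)}{p^2+m^2}=\frac{2^{1-\nu}}{\Gamma(\nu)}(|p|y)^\nu K_\nu(|p|y).\tag{2.4}$$
Here $C_D$ is the Dirichlet covariance, and $\hat C_D(p;y,y)\le Ny^\alpha/\alpha$. The Poisson kernel is $\mathsf P_y(x)\propto y^\alpha(|x|^2+y^2)^{-(d+\alpha)/2}$. It is an average of heat kernels $e^{s\Delta}$ over a probability measure in $s$.

### 2.2 The interacting measures

Let $d\ge2$. On tori $(\eta\mathbb Z/\ell\mathbb Z)^d$, with $\ell/\eta$ even, $\eta=\eta_n\to0$ and $\ell=\ell_n\to\infty$, consider
$$d\mu_n\propto\exp\Big(-\int\big[\tfrac12\phi(-\Delta_\eta)^{\alpha/2}\phi+\tfrac12Z_n|\nabla\phi|^2+V_n(\phi)\big]\Big)\prod_xd\phi_x.\tag{2.5}$$
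The constants $Z_n\ge0$ are arbitrary, and so are the potentials, provided $e^{-V_n}$ is bounded and integrable. Lattice functions are identified with step functions on the fundamental cell. Write $f_\tau$ for the restriction of $f$ to Euclidean time $\tau$. We make two assumptions.

**(A1)** Uniformly in $n$, for all real $f$,
$$\log\langle e^{\phi(f)}\rangle\le C\,\mathcal N(f),\qquad\mathcal N(f)=\int d\tau\,\big(\|f_\tau\|_1+\|f_\tau\|_1^2+\|f_\tau\|_2^2\big).$$

**(A2)** The $\mu_n$ converge weakly to a Euclidean invariant measure $\mu$ whose moments cluster.

The first is a variant of the regularity axiom of [17], and it passes to $\mu$. It implies
$$\|\phi(f)\|_{L^k}\le Ck\,\|f\|_*,\qquad\|f\|_*=\|f\|_{L^1}+\|f\|_{L^2_\tau L^1_{\mathbf x}}+\|f\|_{L^2}.\tag{2.6}$$

### 2.3 Extension of the measure

Let $\Phi_D$ be a Gaussian field with covariance $C_D$, independent of $\phi$, and define
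$$\Phi(\cdot,y)=\mathsf P_y*\phi+\Phi_D(\cdot,y),\qquad\Phi(\cdot,0)=\phi.\tag{2.7}$$
Although $\mathsf P_y$ reaches across every plane, *the fields (2.7) are jointly reflection positive.* We prove this with auxiliary fields, in the manner of [18].

Fix a lattice, a time reflection $\Theta$ through bond planes, and a mass cutoff $\Lambda$. Let $\zeta_m$ be lattice free fields of mass $m$, delta-correlated in $m$. For $h\in C_c^\infty(0,\infty)$ put
$$\xi=\int_0^\Lambda dm\,\kappa\,\zeta_m,\qquad\Phi_D(h)=\int_0^\infty dm\,\tilde h\,\zeta_m,\qquad\tilde h(m)=\int dy\,h\,e_m.$$
The function $\tilde h$ decreases rapidly and is $O(m^{\nu+1/2})$ at zero, so all covariances converge. These fields are jointly reflection positive because each $\zeta_m$ is.

Add an independent field $\phi$ with the nearest-neighbour action
$$\int\big[\tfrac12Z_n|\nabla\phi|^2+V_n(\phi)+\tfrac12k_\Lambda\phi^2\big],\qquad k_\Lambda=\int_0^\Lambda dm\,\kappa^2/m^2,$$
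and multiply the product measure by $\exp\int\phi\,\xi$. This factor is a function of one half of the torus times its reflection, so positivity is preserved.

Completing the square gives $\phi$ the kinetic term (2.2) cut at $\Lambda$. It also shifts $\Phi_D(h)$ by $\int_0^\Lambda dm\,\tilde h\kappa\,(m^2-\Delta_\eta)^{-1}\phi$. Letting $\Lambda\to\infty$ on the fixed lattice, we obtain (2.5) and the lattice version of (2.7). Sharp values of $y$ follow by continuity.

Finally, $e^{s\Delta_\eta}$ contracts $\|\cdot\|_*$, and $e^{s\Delta_\eta}f\to e^{s\Delta}f$ in this norm for $f\in C_c^\infty$. By (2.6) the lattice fields converge to (2.7) with all moments, which proves the claim.

The functional $\mathcal N$ is convex and translation invariant, so $\mathcal N(\mathsf P_y*f)\le\mathcal N(f)$. Hence $(1+y)^{-\nu}\Phi(\cdot,y)$ obeys (A1) and (2.6) uniformly in $y$. The family (2.7) also inherits Euclidean invariance and clustering.

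## 3. Quantization of the interacting extended problem in $(d+1)$ dimensions

We now pass to Minkowski space, with $x=(t,\mathbf x)$, $x^2=t^2-\mathbf x^2$ and $X=(x,y)$. The open forward cone is $V_+$. The translations are $U(x)=e^{iPx}$, with $H=P^0$. Let $\mathcal L=\Box_x-w^{-1}\partial_yw\,\partial_y$. The commutator of the free Dirichlet field is
$$\Delta_D(X,X')=\int_{V_+}\frac{d^dq}{(2\pi)^{d-1}}\,\frac{e_m(y)e_m(y')}{2m}\Big(e^{-iq(x-x')}-e^{iq(x-x')}\Big),\qquad m=\sqrt{q^2}.\tag{3.1}$$

**Result I.** *Under (A1) and (A2), the fields (2.7) continue to Hermitian scalar fields $\Phi(x,y)$, $y\ge0$, on a Hilbert space $\mathcal H$, with the following properties.*

- **(Q1)** *They satisfy the Wightman axioms in $x$, with a unique vacuum $\Omega$ that is cyclic for the family. They are continuous in $y$, and $\Phi(x,0)$ is the Wightman field of $\mu$.*
- **(Q2)** *$\|\Phi(f,y)(1+H)^{-d}\|\le(1+y)\|f\|_{\mathcal S}$ for some Schwartz norm.*
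- **(Q3)** *$\mathcal L\Phi=0$ for $y>0$.*
- **(Q4)** *$[\Phi(X),\Phi(X')]=\Delta_D(X,X')$ in the region $(x-x')^2<(y+y')^2$.*

### 3.1 Reconstruction and energy bounds

We use the Osterwalder–Schrader theorem [19]. It states that symmetric, Euclidean invariant, reflection positive, clustering Schwinger functions are continuations of Wightman functions if $|S_k(f_1\otimes\dots\otimes f_k)|\le C^kk!\prod\|f_i\|_{\mathcal S}$. Sec. 2.3 verifies these hypotheses.

The Schwinger functions are continuous in $y\ge0$, and the tempered bounds supplied by the theorem are locally uniform in $y$. By uniqueness of the Laplace transform, the Wightman functions are continuous in $y$ too. This gives (Q1).

Expand a Schwinger function by applying Wick's theorem to $\Phi_D$. Each bulk point is then attached either to $\mathsf P_y$ or to $C_D$. Both solve (1.2) at non-coincident points, so analytic continuation gives (Q3).

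For (Q2) we use multiple reflections [17]. Take a real $f\in C_c^\infty((0,1)\times\mathbb R^{d-1})$ with $\int f=1$. Set $f_\delta=\delta^{-d/2}f(\cdot/\delta)$ for $\delta\le1$, so that $\mathcal N(f_\delta)\le C$. Let $Y_1,\dots,Y_j$ be copies of $(1+y)^{-\nu}\Phi(f_\delta,y)$, translated or reflected into consecutive time slabs. The functional $\mathcal N$ is additive over slabs, and $Y^2\le e^Y+e^{-Y}$. Therefore $\langle\prod Y_i^2\rangle\le C^j$.

Let $K$ act on Euclidean vectors by translating through $\delta$ and multiplying by $Y_1$. The iterated Schwarz inequality
$$\|Kv\|\le\|v\|^{1-1/j}\langle v,(K^\dagger K)^jv\rangle^{1/2j},\qquad j=2^i\to\infty,$$
gives $\|K\|\le C$.

On vectors of bounded energy, $K=(1+y)^{-\nu}\Phi(g_\delta,y)e^{-\delta H}$. Here $g_\delta$ has Fourier transform $\delta^{d/2}\check f(\delta q)$, with $\check f(q)=\int f\,e^{-\tau q_0+i\mathbf q\cdot\mathbf x}$. Since $\check f(0)=1$, every $g$ with Fourier support in $|q|\le c/\delta$ equals $k*g_\delta$ with $\|k\|_1\le C\delta^{-d/2}\|g\|_1$. For such $g$,
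$$\|\Phi(g,y)e^{-\delta H}\|\le C(1+y)^\nu\delta^{-d/2}\|g\|_1.$$
Dyadic decompositions of the test function and of the spectrum of $H$ now give (Q2).

By (Q2) and translation covariance, the fields preserve $C^\infty(H)$, which we use as their domain. Polynomials in the fields are bounded on the subspaces $\mathcal H_E$ of energy at most $E$.

### 3.2 Causal structure

Let $y,y'>0$. Let $\mathcal O_1,\mathcal O_2$ be Euclidean polynomials with time-ordered supports in $\tau>a>0$, and let $\Psi_1,\Psi_2$ be the corresponding vectors. Such vectors are dense and lie in the Wightman domain [19]. Smear two bulk fields in $\mathbf x$ and place them at times $|\tau|,|\tau'|<a$. Wick's theorem gives
$$\big\langle\Theta\overline{\mathcal O}_1\;\Phi(\tau,y)\Phi(\tau',y')\;\mathcal O_2\big\rangle=C_D(\tau-\tau';y,y')\,\langle\Psi_1,\Psi_2\rangle+S'(\tau,\tau').\tag{3.2}$$
In each term of $S'$, each of the two fields appears in one of two ways.

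1. It is contracted by $C_D$ with a field in $\Theta\overline{\mathcal O}_1$ or $\mathcal O_2$. By (2.3), this factor is holomorphic for $|\mathrm{Re}\,\tau|<a$.
2. It is replaced by $\mathsf P_y*\phi$. The kernel $\mathsf P_y(x_0-\tau,\mathbf x)$ is holomorphic for $|\mathrm{Im}\,\tau|<y$, with values in the space normed by $\|\cdot\|_*$. By (2.6), the field is holomorphic there in every $L^k$.

Thus $S'$ is holomorphic near the points $(\tau,\tau')=(-it,-it')$ with $|t|<y$ and $|t'|<y'$.

The two real-time operator orderings are the boundary values of (3.2) from $\mathrm{Re}\,\tau<\mathrm{Re}\,\tau'$ and from $\mathrm{Re}\,\tau>\mathrm{Re}\,\tau'$. The term $S'$ cancels in their difference, which leaves $\Delta_D\langle\Psi_1,\Psi_2\rangle$. By density and Hermiticity, this is an operator identity.

Time translations extend the identity to $|t-t'|<y+y'$. Every separation with $(x-x')^2<(y+y')^2$ satisfies this inequality in some Lorentz frame. This proves (Q4), and points on the brane follow by continuity.

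Eqs. (2.1) and (Q4) give the canonical relation
$$[\,w(y)\partial_t\Phi(t,\mathbf x,y),\Phi(t,\mathbf x',y')\,]=-i\,\delta(\mathbf x-\mathbf x')\,\delta(y-y').\tag{3.3}$$
Weber's integral [16] gives
$$C_D=N(yy')^\nu\int_0^\infty\frac{ds}{2s\,(4\pi s)^{d/2}}\;e^{-(|x-x'|^2+y^2+y'^2)/4s}\,I_\nu\Big(\frac{yy'}{2s}\Big).$$
Since $I_\nu(u)\le e^u$, this is holomorphic in $|x-x'|^2$ when the real part of that variable exceeds $-(y-y')^2$. So $\Delta_D$ vanishes at bulk spacelike separation, and (Q4) yields **local commutativity**:
$$[\Phi(X),\Phi(X')]=0\qquad\text{for }(t-t')^2<|\mathbf x-\mathbf x'|^2+(y-y')^2.\tag{3.4}$$

### 3.3 Asymptotic fields and quantization rules

From here to the end of Sec. 4 we use only (Q1)–(Q4). Test functions $F$ are Schwartz in $x$ and compactly supported in $y>0$. The *momentum support* of $F=\int dq\,\tilde F(q,y)e^{-iqx}$ is its support in $q$. The operator $\Phi(F)$ adds a momentum from this set.

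Let $\theta$ be smooth, zero on $y\le1$ and one on $y\ge2$, and put $\theta_R(y)=\theta(y/R)$. For $f\in C_c^\infty(V_+)$ define
$$u^\pm_f=\int dq\,f(q)\,e^{-iqx}\,y^\nu H^{(1,2)}_\nu(my),\qquad F^\pm_{f,R}=w\mathcal L(\theta_Ru^\pm_f).\tag{3.5}$$
Since $\mathcal Lu^\pm_f=0$, the function $F^\pm_{f,R}$ is supported in $R\le y\le2R$. We need two facts.

**(a)** *Let $T$ be a tempered solution of $\mathcal LT=0$ in $y>y_0$. Then $T(F^\pm_{f,R})$ is independent of $R>y_0$. If $F$ is supported in $y>y_0$ and has compact momentum support in $V_+$, then*
$$T(F)=T(F^+_{f_+,R})+T(F^-_{f_-,R})\tag{3.6}$$
*for some $f_\pm$ supported in the same set.*

The operator $w\mathcal L$ is symmetric, so $T$ annihilates $w\mathcal Lv$ for every test function $v$. This gives the first statement. For the second, solve the ordinary differential equation $w\mathcal Lv=F$ at each $q$, with $v=0$ at small $y$. At large $y$ we have $v=u^+_{f_+}+u^-_{f_-}$. Then $v-\theta_R(u^+_{f_+}+u^-_{f_-})$ is a test function.

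**(b)** *Let $\Sigma=\{q/m:q\in\operatorname{supp}f\}$ and $\epsilon>0$. Up to a term that is $O(R^{-\infty})$ in every Schwartz norm, $F^\pm_{f,R}$ is supported where $\operatorname{dist}(x/y,\pm\Sigma)\le\epsilon$. Its Schwartz norms grow at most polynomially in $R$.*

Indeed, $H^{(1,2)}_\nu(z)$ is $e^{\pm iz}$ times a symbol. The phase in (3.5) has gradient $-x\pm yq/m$, and integration by parts in $q$ gives the claim.

Define $A^\dagger_{\rm out}(f)=c\,\Phi(F^+_{f,R})$ and $A^\dagger_{\rm in}(f)=c\,\Phi(F^-_{f,R})$. Future unit vectors $k,k'$ satisfy $k\cdot k'\ge1$, so
$$(yk-y'k')^2\le(y-y')^2\le(y+y')^2-4R^2\qquad(y,y'\ge R).$$
For small $\epsilon$, two packets of the same sign therefore lie in the region of (Q4), up to $O(R^{-\infty})$. Their commutator is independent of $R$, so it equals the free one exactly.

The free commutator follows from (3.1) and the Wronskian of $e_m$ with $y^\nu H^{(1,2)}_\nu(my)$. With the weight $w$ included, this Wronskian has modulus $\frac2\pi\sqrt{m/N}$. For a suitable constant $c$, and for either family, we obtain
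$$[A(f),A^\dagger(f')]=\int dq\,\bar ff',\qquad[A(f),A(f')]=0.\tag{3.7}$$

## 4. Particle content

**Result II.** *For any field satisfying (Q1)–(Q4), the spectrum of $P$ is $\overline{V}_+$, and its spectral measure is absolutely continuous on $V_+$. In particular, the mass operator has no positive eigenvalue and no singular continuous spectrum.*

The first statement follows from $\|A^\dagger(f)\Omega\|=\|f\|_2$. For the second, we show that states containing radiation have absolutely continuous spectrum. We then show that a massive state with singular spectrum is orthogonal to everything the field creates from the vacuum.

### 4.1 States containing radiation

Write $B(z)=U(z)BU(z)^\dagger$. The following estimate is due to Buchholz [20]. We include the proof because our operators are unbounded.

*Suppose $B$ lowers the energy by at least $\delta>0$, and $B$ and $B^\dagger$ are bounded on each $\mathcal H_E$. Let $z$ range over a linear subspace of translations, and suppose $b_E=\int dz\,\|[B(z),B^\dagger]|_{\mathcal H_E}\|$ is finite for each $E$. Then*
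$$\int dz\,\|B(z)\Xi\|^2\le C_E\|\Xi\|^2,\qquad\Xi\in\mathcal H_E.\tag{4.1}$$

Restrict $z$ to a compact set and call the best constant $c(E)$. Put $v(z)=B(z)\Xi\in\mathcal H_{E-\delta}$ and $I=\int\|v\|^2=\langle\Xi,\int B(z)^\dagger v(z)\rangle$. Commuting the two operators and using the Schwarz inequality gives
$$\Big\|\int B(z)^\dagger v(z)\Big\|^2\le b_EI+\iint\|B(z')v(z)\|^2\le\big(b_E+c(E-\delta)\big)I.$$
Hence $c(E)\le b_E+c(E-\delta)$. Since $c(E)=0$ for $E<\delta$, we get (4.1), uniformly in the compact set.

Let $\mathcal R$ be the closed span of the vectors $\Phi(F)\Xi$, where $\Xi\in C^\infty(H)$ and $F$ has compact momentum support in $V_+$. This subspace is translation invariant. We claim that
$$\mathcal R\subset\mathcal H_{\rm ac},\tag{4.2}$$
where $\mathcal H_{\rm ac}$ is the absolutely continuous subspace of $P$.

By (3.6) and (Q2), it suffices to treat $B^\dagger\Xi$, where $B$ is $A_{\rm in}(f)$ or $A_{\rm out}(f)$ and $\Xi$ has bounded energy. By (3.7), $[B,B(x)^\dagger]$ is a scalar Schwartz function of $x\in\mathbb R^d$, so (4.1) applies. Moreover,
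$$\langle B^\dagger\Xi,U(x)B^\dagger\Xi\rangle=[B,B(x)^\dagger]\,\langle\Xi,U(x)\Xi\rangle+\langle B(x)\Xi,U(x)B(-x)\Xi\rangle.$$
Both terms are integrable in $x$. The spectral measure of $B^\dagger\Xi$ therefore has a density, which proves (4.2).

### 4.2 States without radiation

We first establish a version of antilocality [21].

*Let $T$ be a tempered solution of $\mathcal LT=0$ in $y>0$ that vanishes for $|t|<|(\mathbf x,y)|-r$. Suppose $T(F)=0$ whenever the momentum support of $F$ lies in a fixed non-empty open set $\mathcal U\subset V_+$. Then $T=0$.*

In $y>y_0=r+2$, we can split $T=T_++T_-$ into two solutions supported in $\pm t\ge|(\mathbf x,y)|-r$. By (b), $F^\mp_{f,R}$ is concentrated where $T_\pm$ vanishes. By (a), therefore, $T_\pm(F^\mp_{f,R})=0$.

If $\operatorname{supp}f\subset\mathcal U$, the hypothesis gives $T_\pm(F^\pm_{f,R})=0$ as well. By (3.6), the Fourier transforms of $T_+$ and $T_-$ vanish separately on $\mathcal U$.

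After smearing in $y$, each $T_\pm$ is supported in a translated light cone. Its Fourier transform is thus the boundary value of a function holomorphic in a tube. Such a boundary value cannot vanish on an open set unless it is zero [22, Theorem 2-17]. So $T=0$ for $y>y_0$.

For any $F$ with compact momentum support, solve $w\mathcal Lv=F$ as in (a). Then $T(F)=T(w\mathcal L(\theta_Rv))=0$ for large $R$. Such $F$ are dense, so $T=0$.

Now let $\mathfrak g$ be the span of the nested commutators
$$[\Phi(F_1),[\Phi(F_2),\dots[\Phi(F_{n-1}),\Phi(F_n)]\dots]],\qquad n\ge1,$$
with compactly supported $F_i$. It is closed under translations and, by the Jacobi identity, under commutators. Write $\operatorname{sp}\Xi$ for the energy-momentum support of a vector $\Xi$. The central step is the following.

*If $L\in\mathfrak g$, and $\Psi\in\mathcal R^\perp$ and $\Xi$ have bounded energy, then*
$$\operatorname{sp}\Psi-\operatorname{sp}\Xi\subset V_+\quad\Longrightarrow\quad\langle\Psi,L\,\Xi\rangle=0.\tag{4.3}$$

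We argue by induction on $n$. For $n=1$, only momenta in $\operatorname{sp}\Psi-\operatorname{sp}\Xi$ contribute, and (4.3) is the definition of $\mathcal R^\perp$.

Suppose (4.3) holds for $L$ and all such pairs of vectors. Consider
$$T(F)=\langle\Psi,[\Phi(F),L]\,\Xi\rangle,\qquad\mathcal U=\{q\in V_+:\operatorname{sp}\Psi-\operatorname{sp}\Xi-q\subset V_+\}.$$
The set $\mathcal U$ is open and contains all sufficiently small $q\in V_+$. Let $F$ have compact momentum support in $\mathcal U$. Then $\langle\Psi,\Phi(F)L\Xi\rangle=0$ because $\Psi\in\mathcal R^\perp$. Also $\langle\Psi,L\Phi(F)\Xi\rangle=0$, by the induction hypothesis applied to the vector $\Phi(F)\Xi$.

By (Q2), (Q3) and (3.4), $T$ satisfies the remaining hypotheses of antilocality. Hence $T=0$, which completes the induction.

Put $L(h)=\int dx\,h(x)L(x)$. A fine partition of unity in $P$ turns (4.3) into
$$L(h)\,C^\infty(H)\subset\mathcal R\qquad\text{whenever }\tilde h\in C_c^\infty(V_+).\tag{4.4}$$

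### 4.3 The mass spectrum

Let $\Psi\perp\mathcal H_{\rm ac}$, with $\operatorname{sp}\Psi$ a compact subset of $V_+$. It suffices to prove that $\Psi=0$. By (4.2), $\Psi\in\mathcal R^\perp$. We show by induction on $k$ that
$$W(x_1,\dots,x_k)=\langle\Psi,L_1(x_1)\cdots L_k(x_k)\,\Omega\rangle=0\qquad\text{for all }L_i\in\mathfrak g.\tag{4.5}$$
The case $k=0$ is clear. Assume (4.5) for fewer than $k$ factors.

*The order of the factors is immaterial.* Exchanging two neighbours changes $W$ by a product of $k-1$ elements of $\mathfrak g$, which contributes zero.

*Each factor transfers only lightlike momentum.* Move $L_i$ to the last position and call the product of the others $B$. Then
$$W=\langle B^\dagger\Psi,U(x_i)L_i\Omega\rangle.$$
As a function of $x_i$, this is the Fourier transform of a finite measure on $\overline V_+$. Moving $L_i$ to the first position instead, (4.4) shows that the measure vanishes on $V_+$. Its atom at zero is $\langle\Psi,B\Omega\rangle\langle\Omega,L_i\Omega\rangle$, which vanishes by induction. So the measure is carried by $\partial V_+\setminus\{0\}$.

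It is therefore enough to prove (4.5) with each $L_i$ replaced by $L_i(h_i)$, where $\tilde h_i\in C_c^\infty(\{q_0>0\})$. We make this replacement.

*The function $W$ is square integrable at time zero.* Each $L_i(h_i)^\dagger$ lowers the energy by a fixed amount. By (3.4) and (Q2), its commutator with its adjoint decreases rapidly under spatial translations, in norm on each $\mathcal H_E$. Applying (4.1) $k$ times, starting from $\Psi$, gives $W|_{t_i=0}\in L^2(\mathbb R^{k(d-1)})$. Consequently
$$W=\int\prod_id\mathbf p_i\;e^{i\sum p_ix_i}\,\hat W(\mathbf p_1,\dots,\mathbf p_k),\qquad p_i=(|\mathbf p_i|,\mathbf p_i),$$
where $\hat W\in L^2$ has compact support.

*The total momentum gives the conclusion.* The map $(\mathbf p_i)\mapsto\sum p_i$ is a submersion unless all $\mathbf p_i$ point in the same direction, and in that case the sum is lightlike. So $W(x,\dots,x)$ is the Fourier transform of a measure that is absolutely continuous on $V_+$.

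On the other hand, $W(x,\dots,x)=\langle\Psi,U(x)L_1(h_1)\cdots L_k(h_k)\Omega\rangle$. By the choice of $\Psi$, the same measure is singular and carried by $V_+$. It must vanish, so $W(0,\dots,0)=0$. Applying this to translates of the $L_i$ proves (4.5).

Since $\mathfrak g$ contains the fields and $\Omega$ is cyclic, $\Psi=0$. This proves Result II.

## 5. The quartic interaction in three dimensions

We now check that the results cover interacting theories. Measures of this kind were constructed in [12, 13]. We need properties not stated there, so we derive them by the method of [23] together with a theorem of Qiu [24].

Let $d=3$, $3/2<\alpha<2$, $Z_n=0$ and $V=\frac a2\phi^2+\frac\lambda4\phi^4$, with any $\lambda>0$. Write $G$ for the lattice two-point function, $\chi=\hat G(0)$ for the susceptibility, and $M=1/\chi$.

*Prescribe susceptibilities $\chi_\eta$ that are bounded away from zero and may diverge as $\eta\to0$. Then $a$ and $\ell$ can be chosen so that a subsequence satisfies (A1) and (A2), with a non-zero truncated four-point Wightman function.*

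The operator $(-\Delta_\eta)^{\alpha/2}$ has symbol $\hat A(p)\asymp|p|^\alpha$. By (2.2), its off-diagonal kernel $-J$ is ferromagnetic and reflection positive. Besides the Griffiths and FKG inequalities, we use the following.

- The infrared bound [18]: $\hat G(p)\le1/\hat A(p)$ for $p\ne0$.
- The Gaussian inequality [23, 25]: $\langle\phi_z\prod_b\phi_b\rangle\le\sum_bG(z-b)\langle\prod_{b'\ne b}\phi_{b'}\rangle$.
- The skeleton inequalities [23] for the fourth cumulant:
$$0\le-U_4\le6\lambda\,\mathsf T,\qquad-U_4\ge6\lambda\,\mathsf T-18\lambda^2\,\mathsf B.\tag{5.1}$$

Here $\mathsf T=\int dz\prod_iG(x_i-z)$, and $\mathsf B$ is the sum of the three one-loop graphs built from $G$.

As $a$ runs over $\mathbb R$, $\chi$ takes every positive value. We fix $a$ by $\chi=\chi_\eta$ and take $\ell^\alpha\ge\chi_\eta$. Then
$$\hat G(p)\le C\,\omega(p)^{-\alpha},\qquad\omega(p)=|p|+1/\ell.\tag{5.2}$$

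### 5.1 Regularity and invariance

The Gaussian inequality gives $\log\langle e^{\phi(f)}\rangle\le\frac12\langle|f|,G*|f|\rangle$. Bound $\omega(p)$ below by $|\mathbf p|+1/\ell$. Since $|\mathbf p|^{-\alpha}$ is locally integrable in two dimensions, (A1) follows. This also gives tightness and convergence of moments along a subsequence.

By (5.2) and the Riemann–Lebesgue lemma, the limiting smeared two-point function tends to zero at infinity. Under FKG, covariances of Lipschitz functions of positively smeared fields are bounded by two-point functions [25]. So the limit clusters.

For rotations we use Theorem 1.1 of [24]. *A random distribution on $\mathbb R^3$ is $O(3)$ invariant in law if it satisfies three conditions: it is invariant under translations and signed coordinate permutations; it is reflection positive in coordinate and face-diagonal planes; and $\|\phi(f)\|_{L^k}\le C_Kk\|f\|_\infty$ for $k\ge2$ and $f$ supported in any compact set $K$.*

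Only diagonal reflections remain to be checked. Take a centred cube of half-side $R\in[\ell/8,\ell/4]$. Switch off the couplings that cross its boundary, and also the periodic images of $J$ inside it. The resulting measure on the cube is reflection positive in the diagonal planes through its centre, because each lattice resolvent in (2.2) is.

For $f_i\ge0$ put $F_i=G*f_i$. Along the interpolation, the Gaussian and Griffiths inequalities give
$$0\le\Big\langle\prod_i\phi(f_i)\,;\,\phi_z\phi_{z'}\Big\rangle\le C\sum_{i\ne j}F_i(z)F_j(z').$$
The images therefore change a given moment by $O(\chi^2\ell^{-3-\alpha})$. The effect of the crossing couplings, summed over the lattice values of $R$, is at most $C_\eta\chi^2$, because $\sum_x|x|J(x)<\infty$ for $\alpha>1$. For any finite family of moments, some $R$ thus gives a change of at most $C_\eta\chi^2/\ell$.

We choose $\ell(\eta)$ so large that these errors vanish as $\eta\to0$. The limit is then diagonally reflection positive, and (A2) follows.

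### 5.2 Non-Gaussianity

We need a lower bound on $G$. Differentiating in $a$ and using (5.1) gives
$$-\partial_aG=G*G-\mathcal E,\qquad0\le\mathcal E\le b\;G*G,\qquad b=3\lambda\|G\|_2^2\le C\lambda M^{3/\alpha-2}.$$
The last bound uses $\hat G\le\chi$ and (5.2). It follows that
$$0\le\hat{\mathcal E}(0)\le b\chi^2,\qquad0\le\hat{\mathcal E}(0)-\hat{\mathcal E}(p)\le b\big(\chi^2-\hat G(p)^2\big).$$
For $D(p)=1/\hat G(p)-M$ these inequalities give
$$1-b\le\partial_aM\le1,\qquad|\partial_aD|\le b\Big(\frac{2D}M+\frac{D^2}{M^2}\Big).$$

On a fixed lattice, $D\to\hat A$ as $a\to\infty$. While $b\le\frac12$ and $D\le2M$, we have $|d\log D/dM|\le8b/M$. This is integrable at $M=\infty$ precisely because $\alpha>3/2$. A continuity argument yields $M_0(\lambda)$, independent of the cutoffs, such that
$$M\ge M_0\ \text{ and }\ \hat A(p)\le M\quad\Longrightarrow\quad D(p)\le2\hat A(p)\ \text{ and }\ \hat G(p)\ge\frac1{3M}.\tag{5.3}$$

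Smear all four points with the heat kernel $f=e^{\rho^2\Delta_\eta}\delta_0$, where $\rho^{-\alpha}\ge\max(M_0,1/\chi_\eta)$. Raising $a$ until $M=\rho^{-\alpha}$ decreases $G$ pointwise, and hence decreases $\mathsf T$. In momentum space $\mathsf T$ is a sum of non-negative terms, so (5.3) gives $\mathsf T\ge c\rho^{4\alpha-9}$.

By (5.2), $\hat G*\hat G\le C\omega^{3-2\alpha}$. Since $\alpha<2$,
$$\mathsf B\le C\int d^3p\;\omega^{9-6\alpha}e^{-c\rho^2p^2}\le C\rho^{6\alpha-12}.$$
Therefore
$$-U_4(f,f,f,f)\ge c\lambda\,\rho^{4\alpha-9}\big(1-C\lambda\rho^{2\alpha-3}\big),$$
which is positive for small $\rho$, uniformly in the cutoffs.

In the limit $G$ is locally square integrable, so the Gaussian inequality shows that $U_4$ is a function. It is therefore non-zero at non-coincident points, and the truncated Wightman function does not vanish.

## 6. Discussion and applications

The free theory of [4], with $d=4$, is a case of Sec. 2, obtained with $V_n=\frac12\ell_n^{-\alpha}\phi^2$. The covariance of (2.7) is then $N(yy')^\nu I_{-\nu}(|p|y_<)K_\nu(|p|y_>)$, which is that of [4] up to normalization. Eq. (3.4) shows that this field is locally commutative, in agreement with [5, 6].

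The Hilbert space generated by the brane field is a Poincaré invariant subspace of $\mathcal H$, so Result II applies to it. The Källén–Lehmann measure of $\phi$ thus has a density in the mass, apart from a possible atom at zero. In the theories of Sec. 5 that atom is excluded by (5.2). The representation of the propagator as an integral over masses, found in [4] for the free field, therefore survives the interaction. Composite operators acting in $\mathcal H$ have no massive particle poles either.

The brane kinetic term $Z_n$ is arbitrary. For $\alpha=1$ the results cover the scalar analogue of the DGP model [2], with any potential for which (A1) and (A2) hold.

Three limitations should be stated. We have not excluded massless particles in composite channels. Result II concerns the vacuum sector generated by $\Phi$, so it says nothing about particles carrying a charge that $\Phi$ cannot create. We also do not claim that the asymptotic fields (3.7) are complete.

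## 7. Conclusions

The extension problem gives a non-perturbative quantization of interacting fractional theories that is canonical and local in the bulk. The interaction enters the commutator only through signals that have reached the brane.

This locality determines the massive particle content. Radiation emitted into the bulk has absolutely continuous spectrum, and antilocality forces every massive state with singular spectrum to be orthogonal to the vacuum sector. Hence no local interaction in the class considered can produce a stable massive particle in that sector, however strong the coupling.
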